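\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}

\begin{document}

\title{\bf A short proof of Xie's classification of quasiconformal maps on model Filiform groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's classification of the quasiconformal homeomorphisms of the real and complex model Filiform groups of step at least three. No smoothness is assumed. One commutator identity, read in the sense of distributions, shows that such a map is fractional linear, and therefore affine, on each line of the invariant foliation. The same identity then determines the form of the map.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 22E25, 30L10, 53C17.}

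\section{Introduction}\label{s1}

This paper gives a new proof of the theorems of Xie \cite{X} that list all quasiconformal maps of the higher model Filiform groups. It uses only the basic analytic properties that quasiconformal maps have on Carnot groups in general, and it treats the real and the complex groups by the same method.

Let $K$ be $\R$ or $\C$. Consider the Lie algebra over $K$ with basis $e_1,\dots,e_{n+1}$ in which
$$[e_1,e_j]=e_{j+1}\qquad (2\le j\le n)$$
and all other pairs of basis vectors commute. Its layers are $V_1=Ke_1\oplus Ke_2$ and $V_j=Ke_{j+1}$, $2\le j\le n$. The corresponding simply connected group is the \emph{model Filiform group} $F^n_K$. We identify it with its Lie algebra by the exponential map, and write $*$ for the product, $0$ for the identity and $L_g$ for left translation by $g$. The Euclidean norm on $V_1=K^2$ defines the Carnot metric $d$. A \emph{graded automorphism} is an automorphism of the underlying real Lie algebra, or equivalently of the group, that preserves each layer.

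We use the coordinates
$$(x_1,\dots,x_{n+1})\longleftrightarrow x_1e_1*(x_2e_2+\dots+x_{n+1}e_{n+1}).$$
Given a Lipschitz function $h:\R\to\R$, put $h_2=h$ and $h_{j+1}(t)=-\int_0^t h_j(s)\,ds$ for $2\le j\le n$, and let $F_h:F^n_\R\to F^n_\R$ be the map
$$F_h(x)=\big(x_1,\ x_2+h_2(x_1),\ \dots,\ x_{n+1}+h_{n+1}(x_1)\big).$$

\begin{theorem}[Xie]\label{thA}
For $n\ge3$, the quasiconformal homeomorphisms of $(F^n_\R,d)$ onto itself are exactly the finite compositions of left translations, graded automorphisms and maps $F_h$ with $h$ Lipschitz.
\end{theorem}

Over $\C$ the third kind of map is not needed.

\begin{theorem}[Xie]\label{thB}
For $n\ge3$, the quasiconformal homeomorphisms of $(F^n_\C,d)$ onto itself are exactly the finite compositions of left translations and graded automorphisms.
\end{theorem}

Smooth maps of the real groups were treated earlier by Warhurst \cite{W}. Xie's proof first shows that the map is biLipschitz, by estimating with the Baker--Campbell--Hausdorff formula how the images of nearby cosets of $Ke_2$ diverge. It then puts the map in triangular form using results of Tyson \cite{T}, and studies all $n+1$ components. The complex case also requires a rigidity statement on the complex Heisenberg group. The biLipschitz property has since been proved for wide classes of Carnot groups by Le Donne and Xie \cite{LX} and by Kleiner, M\"uller and Xie \cite{KMX2}, but these results do not give the form of the map. For certain complexified groups, Kleiner, M\"uller and Xie \cite{KMX1} deduce from their pullback theorem that quasiconformal maps are holomorphic or antiholomorphic. None of these results is used here.

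Our proof reverses Xie's order: we show first that $F=(u_1,\dots,u_{n+1})$ is affine on the cosets of $Ke_2$, and the Lipschitz bound follows in a few lines. Here is the main point in the real case. Let $X$ be the left invariant vector field of $e_1$. The functions $u_1$ and $u_3$ do not depend on $x_2$, and the relation $[\p_2,[\p_2,X]]=0$ then forces $Xu_1$ and $Xu_3$ to be affine in $x_2$. The contact condition reads
$$u_2=-\frac{Xu_3}{Xu_1}.$$
So $u_2$ is a fractional linear function of $x_2$. Having no pole, it is affine. The rest of the argument also involves only the three components $u_1,u_2,u_3$.

The smooth counterpart of this observation is classical: the characteristic curves of an Engel structure carry a natural projective structure, see Bryant and Hsu \cite{BH}. Several ingredients are taken from \cite{X}: the algebraic Lemmas \ref{auto} and \ref{autoC}, the comparison of cosets at infinity and the resulting Lipschitz bound in Lemma \ref{slope}, and the closing use of Liouville's theorem. They are short, and we prove them in full.

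Section \ref{s2} contains the background and two consequences of the commutator identity. Theorem \ref{thA} is proved in Section \ref{s3}, and Theorem \ref{thB} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

We describe the groups in coordinates (Subsection \ref{coord}), state the general results on quasiconformal maps that we quote (Subsection \ref{qc}), and prove two lemmas about functions (Subsection \ref{comm}). Throughout, $n\ge3$ and $G=F^n_K$. Null sets and distributions refer to Lebesgue measure in the coordinates $x_j$, which is a bi-invariant Haar measure.

\subsection{The model Filiform groups}\label{coord}

The vectors $e_2,\dots,e_{n+1}$ span an abelian ideal. For $v,w$ in this ideal,
$$(se_1*v)*(te_1*w)=(s+t)e_1*\big(e^{-t\,\mathrm{ad}\,e_1}v+w\big).$$
Thus $x_1$ and $x_2$ are additive under the product. For $j\ge2$, right multiplication by $te_j$ adds $t$ to $x_j$. We call the left cosets of $Ke_j$ the \emph{$x_j$-lines}. The left invariant vector field $D_v$ of a vector $v=pe_1+qe_2\in V_1$ has components
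\begin{equation}\label{field}
(p,\ q,\ -px_2,\ \dots,\ -px_n).
\end{equation}
Hence an absolutely continuous curve $\gamma$ is horizontal if and only if
\begin{equation}\label{horiz}
\gamma_{j+1}'=-\gamma_j\gamma_1'\quad\text{a.e.}\qquad(2\le j\le n),
\end{equation}
and its speed is then $|(\gamma_1',\gamma_2')|$. The distance $d$ is the infimum of the lengths of horizontal curves.

In particular $x_1$ and $x_2$ are $1$-Lipschitz for $d$, all coordinates are locally Lipschitz, and $d(g,g*v)=|v|$ for $v\in V_1$. As in every Carnot group, Lipschitz curves are horizontal and any two points are joined by one. The dilation $\delta_r$, $r>0$, is the automorphism that multiplies $V_j$ by $r^j$. It multiplies distances by $r$.

\begin{lemma}\label{unique}
Two Lipschitz maps $G\to G$ are equal if they agree at $0$ and have the same first two components.
\end{lemma}

\begin{proof}
Join $0$ to a given point by a Lipschitz curve. Its two images are horizontal, start at the same point, and have the same first two coordinates. By \eqref{horiz} and induction on $j$ they coincide.
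\end{proof}

\subsection{Quasiconformal maps and Pansu differentiability}\label{qc}

A homeomorphism $F:G\to G$ is \emph{quasiconformal} if
$$\limsup_{r\to0}\frac{\sup\{d(F(g),F(g')):d(g,g')\le r\}}{\inf\{d(F(g),F(g')):d(g,g')\ge r\}}$$
is bounded independently of $g$. BiLipschitz homeomorphisms are quasiconformal. We quote the following facts, which hold on every nonabelian Carnot group.

\begin{theorem}\label{facts}
Let $F:G\to G$ be a quasiconformal homeomorphism.
\begin{enumerate}
\item[(1)] \emph{(\cite{HK1}, \cite[Section 4]{HK2})} $F$ is quasisymmetric: there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(g,g')\le t\,d(g,g'')$ implies
$$d(F(g),F(g'))\le\eta(t)\,d(F(g),F(g'')).$$
\item[(2)] \emph{(\cite{P})} For a.e.\ $g$ there is a graded automorphism $dF(g)$ such that
$$d\big(F(g*y),\,F(g)*dF(g)y\big)=o(d(0,y))\quad\text{as }y\to0.$$
\item[(3)] \emph{(\cite[Theorem 9.8]{HKST}; see also \cite{BKR})} $F$ is in the horizontal Sobolev class $W^{1,1}_{\rm loc}$. In particular, for each component $u$ of $F$ and each $v\in V_1$, the distribution $D_vu$ is a locally integrable function, equal a.e.\ to the pointwise derivative $\frac{d}{ds}\big|_{s=0}u(g*sv)$.
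\end{enumerate}
\end{theorem}

Statement (3) is formulated in \cite{HKST} with upper gradients. To pass to the form above, note that a locally integrable upper gradient is, by Fubini's theorem, locally integrable on a.e.\ line $s\mapsto g*sv$. On such a line $u$ is locally absolutely continuous, and one integrates by parts. In the same way, $D_vu\in L^\infty$ for every Lipschitz function $u$ on $G$.

Write $F=(u_1,\dots,u_{n+1})$ and let $g$ be as in (2). Since the coordinates are locally Lipschitz, the curves $F(g*sv)$ and $F(g)*s\,dF(g)v$ have the same velocity at $s=0$. So by \eqref{field}, if $v\in V_1$ and $dF(g)v=pe_1+qe_2$, then at $g$
\begin{equation}\label{contact}
(D_vu_1,\dots,D_vu_{n+1})=(p,\ q,\ -pu_2,\ \dots,\ -pu_n).
\end{equation}

\subsection{A commutator identity}\label{comm}

Let $\p_j=\p/\p x_j$. When $K=\C$ this is the Wirtinger derivative, and bars denote the conjugate operators. Set
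$$X=\p_1-\sum_{j=2}^n x_j\p_{j+1}.$$
If $K=\R$ then $D_{e_1}=X$, and if $K=\C$ then $D_{ze_1}=zX+\bar z\bar X$. In both cases $Xu$ is locally integrable when $u$ is a component of a quasiconformal map or the conjugate of one, and $Xu$ is bounded when $u$ is Lipschitz. With the convention $\p_{n+2}=0$, we have
\begin{equation}\label{key}
X\p_j-\p_jX=\p_{j+1}\qquad(2\le j\le n+1).
\end{equation}
The coefficients are smooth, so \eqref{key} can be applied to any distribution. We call a function of $t\in K$ \emph{$K$-affine} if it has the form $\alpha t+\beta$ with $\alpha,\beta\in K$.

\begin{lemma}\label{affine}
Let $u:G\to K$ be continuous, with $Xu$ locally integrable.
\begin{enumerate}
\item[(1)] If $j\ge2$ and $u$ is independent of $x_j$, then on a.e.\ $x_j$-line $Xu$ agrees a.e.\ with a $K$-affine function of $x_j$.
\item[(2)] If $u$ is Lipschitz and independent of $x_2$, then $u$ is a Lipschitz function of $x_1$ alone.
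\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{key},
$$\p_jXu=-\p_{j+1}u,\qquad \p_j^2Xu=-\p_{j+1}\p_ju=0.$$
If $K=\C$, then also $\bar\p_jXu=X\bar\p_ju=0$. The Euclidean mollifications of $Xu$ are therefore $K$-affine on every $x_j$-line. They converge to $Xu$ a.e., hence a.e.\ on a.e.\ line. An a.e.\ limit of $K$-affine functions is $K$-affine.

(2) Suppose $u$ is independent of $x_j$, where $2\le j\le n$. Since $Xu$ is bounded, the affine functions in (1) are constant. Hence $\p_{j+1}u=-\p_jXu=0$. If $K=\C$, the same argument for $\bar u$ gives $\bar\p_{j+1}u=0$. So $u$ is independent of $x_{j+1}$. By induction $u(x)=u(x_1e_1)$, and this is Lipschitz in $x_1$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{mobius}
Let $u_1,u_2,u_3:G\to K$ be continuous. Suppose that $u_1$ and $u_3$ are independent of $x_2$, that $u_2$ is injective on every $x_2$-line, and that $Xu_1$ and $Xu_3$ are locally integrable with
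$$Xu_3=-u_2\,Xu_1\quad\text{a.e.}$$
Then for a.e.\ $x_2$-line $\ell$, either $Xu_1=0$ a.e.\ on $\ell$, or $u_2$ is $K$-affine on $\ell$.
\end{lemma}

\begin{proof}
Parametrize $\ell$ by $t=x_2$. By Lemma \ref{affine}(1) and Fubini's theorem, for a.e.\ $\ell$ there are constants $\alpha,\beta,\alpha',\beta'$ such that $Xu_1=\alpha t+\beta$ and
$$(\alpha t+\beta)\,u_2(t)=\alpha't+\beta'$$
for a.e.\ $t$. By continuity the last equation holds for all $t\in K$. If $\alpha\ne0$, its right side vanishes at $t=-\beta/\alpha$ and so is a constant multiple of $\alpha t+\beta$. Then $u_2$ is constant on $\ell$, contrary to injectivity. Thus $\alpha=0$, and the two alternatives are the cases $\beta=0$ and $\beta\neq0$.
\end{proof}

\section{Quasiconformal maps on the real model Filiform groups}\label{s3}

We now prove Theorem \ref{thA}. By Lemma \ref{unique}, the task is to show that a quasiconformal map is Lipschitz and to find its first two components. Subsection \ref{gradedreal} and Lemma \ref{slope} are written for both fields, since Section \ref{s4} uses them too.

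\subsection{Graded automorphisms}\label{gradedreal}

For $a_1,a_2,b\in K$ with $a_1a_2\ne0$, the $K$-linear map $A_{a_1,a_2,b}$ given by
$$e_1\mapsto a_1e_1+be_2,\qquad e_j\mapsto a_1^{j-2}a_2e_j\quad(2\le j\le n+1)$$
respects the bracket relations, so it is a graded automorphism. Its first two components are $a_1x_1$ and $bx_1+a_2x_2$.

\begin{lemma}\label{auto}
Every graded automorphism maps $Ke_2$ onto itself.
\end{lemma}

\begin{proof}
Since $n\ge3$, we have $Ke_2=\{v\in V_1:[v,V_2]=0\}$.
\end{proof}

\begin{lemma}\label{equations}
Let $F=(u_1,\dots,u_{n+1}):G\to G$ be quasiconformal. Then $u_k$ is independent of $x_2$ for $k\ne2$, and $u_2$ is injective on every $x_2$-line. Moreover $D_{e_1}u_1\ne0$ a.e., and $D_vu_3=-u_2D_vu_1$ a.e.\ for each $v\in V_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{auto}, the number $p$ in \eqref{contact} is zero exactly when $v\in Ke_2$. For such $v$ and $k\ne2$, Theorem \ref{facts}(3) gives $D_vu_k=0$ as a distribution. So the continuous function $u_k$ is independent of $x_2$. As $F$ is injective, the remaining component $u_2$ is injective on every $x_2$-line. The last two assertions are read off from \eqref{contact}.
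\end{proof}

\subsection{Quasiconformal implies Lipschitz}

\begin{lemma}\label{slope}
Let $K=\R$ or $\C$ and let $F:G\to G$ be quasiconformal. Suppose that on a.e.\ $x_2$-line the function $u_2$ is real affine, that is, a real linear function of $x_2$ plus a constant. Then there is an injective real linear map $\lambda:K\to K$ such that
$$F(g*te_2)=F(g)*\lambda(t)e_2\qquad\text{for all }g\in G,\ t\in K,$$
and $F$ is Lipschitz.
\end{lemma}

\begin{proof}
By continuity $u_2$ is real affine on every $x_2$-line. Together with Lemma \ref{equations} this gives $F(g*te_2)=F(g)*\lambda_g(t)e_2$, with $\lambda_g$ real linear and injective. Fix $g$ and $t\ne0$, and let $r\to+\infty$. Then $d(rte_2,0)=r|t|$, whereas
$$d(rte_2,\ g*rte_2)=r\,d\big(te_2,\ \delta_{1/r}(g)*te_2\big)=o(r).$$
Since $x_2$ is $1$-Lipschitz and $F$ is quasisymmetric,
\begin{align*}
\big|u_2(g)-u_2(0)+r(\lambda_g(t)-\lambda_0(t))\big|
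&\le d\big(F(rte_2),F(g*rte_2)\big)\\
&\le\eta(o(1))\,d\big(F(rte_2),F(0)\big)\\
&=\eta(o(1))\,r|\lambda_0(t)|=o(r).
\end{align*}
Hence $\lambda_g=\lambda_0=:\lambda$.

Now let $g,g'\in G$ and $s=d(g,g')$. As $d(g,g*se_2)=s$, quasisymmetry gives
$$d(F(g),F(g'))\le\eta(1)\,d\big(F(g),F(g*se_2)\big)=\eta(1)\,|\lambda(1)|\,s.$$
So $F$ is Lipschitz.
\end{proof}

For the rest of this section $K=\R$. Let $F:G\to G$ be quasiconformal. By Lemma \ref{equations}, the hypotheses of Lemma \ref{mobius} hold and $Xu_1\ne0$ a.e. So $u_2$ is affine on a.e.\ $x_2$-line, and Lemma \ref{slope} applies. Thus $F$ is Lipschitz, and $\lambda(t)=a_2t$ for some $a_2\neq0$.

\subsection{The form of the first two components}

The functions $u_1$ and $u_2-a_2x_2$ are Lipschitz and independent of $x_2$. By Lemma \ref{affine}(2) there are Lipschitz functions $f,h:\R\to\R$, with $h(0)=0$, such that
\begin{equation}\label{form}
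u_1=f(x_1),\qquad u_2=u_2(0)+a_2\big(x_2+h(x_1)\big).
\end{equation}

\begin{lemma}\label{faffine}
There is $a_1\ne0$ such that $f(t)=f(0)+a_1t$.
\end{lemma}

\begin{proof}
All derivatives are distributional. By Lemma \ref{equations} and \eqref{form}, we have $\p_2u_3=0$ and
$$Xu_3=-\big(u_2(0)+a_2x_2+a_2h(x_1)\big)f'(x_1).$$
The right side depends only on $x_1$ and $x_2$. Applying \eqref{key} to $u_3$, we therefore get
$$\p_3u_3=a_2f'(x_1),\qquad \p_{j+1}u_3=X\p_ju_3\quad(3\le j\le n+1).$$
On distributions that depend only on $x_1$, the operator $X$ acts as $\p_1$. By induction, $\p_ju_3=a_2f^{(j-2)}(x_1)$ for $3\le j\le n+2$. Since $\p_{n+2}=0$, we obtain $f^{(n)}=0$. So $f$ is a polynomial. It is Lipschitz on $\R$, so its degree is at most one. It is not constant because $F$ is onto.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thA}}

We first check that the listed maps are biLipschitz. Left translations are isometries. A graded automorphism preserves horizontal curves and changes their speed by a bounded factor, and so does its inverse. Let $h$ be any $M$-Lipschitz function and let $\gamma$ be a horizontal curve. By \eqref{horiz} and the relation $h_{j+1}'=-h_j$,
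$$\big(\gamma_{j+1}+h_{j+1}(\gamma_1)\big)'=-\big(\gamma_j+h_j(\gamma_1)\big)\gamma_1'\qquad(2\le j\le n).$$
So the absolutely continuous curve $F_h\circ\gamma$ is horizontal. Since $|(h\circ\gamma_1)'|\le M|\gamma_1'|$ a.e., its speed is at most $1+M$ times that of $\gamma$. Hence $F_h$ and $F_h^{-1}=F_{-h}$ are Lipschitz. All finite compositions of the listed maps are thus biLipschitz, and so quasiconformal.

Conversely, let $F$ be quasiconformal, and take $a_1,a_2,h$ from \eqref{form} and Lemma \ref{faffine}. The Lipschitz map $L_{F(0)}\circ A_{a_1,a_2,0}\circ F_h$ sends $0$ to $F(0)$, and its first two components are
$$u_1(0)+a_1x_1=u_1,\qquad u_2(0)+a_2\big(x_2+h(x_1)\big)=u_2.$$
By Lemma \ref{unique}, $F=L_{F(0)}\circ A_{a_1,a_2,0}\circ F_h$. \qed

\section{Quasiconformal maps on the complex model Filiform groups}\label{s4}

In this section $K=\C$. The one new issue is that the Pansu differential might be complex linear at some points and antilinear at others. Lemma \ref{slope} will rule this out.

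\subsection{Graded automorphisms}

Let $\tau$ be complex conjugation of all the coordinates. It is a graded automorphism and an isometry.

\begin{lemma}\label{autoC}
The restriction of a graded automorphism $A$ to $V_1$ is complex linear or complex antilinear.
\end{lemma}

\begin{proof}
By Lemma \ref{auto} we can write $A(ze_1)=\alpha(z)e_1+\beta(z)e_2$ and $A(ze_2)=\mu(z)e_2$, where $\alpha,\beta,\mu:\C\to\C$ are real linear and $\alpha,\mu$ are invertible. Put $\rho=\alpha/\alpha(1)$. Applying $A$ to the relations $[ze_1,we_2]=[e_1,zwe_2]$ and $[ze_1,e_1]=0$ gives
$$\mu(zw)=\rho(z)\mu(w),\qquad \beta(z)=\rho(z)\beta(1).$$
So $\alpha,\beta,\mu$ are all complex multiples of $\rho$. Also $-\mu(1)=\mu(i\cdot i)=\rho(i)^2\mu(1)$, so $\rho(i)=\pm i$. As $\rho(1)=1$, the map $\rho$ is the identity or conjugation.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

Left translations and graded automorphisms are biLipschitz, as in the real case, so their compositions are quasiconformal.

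Conversely, let $F=(u_1,\dots,u_{n+1})$ be quasiconformal. The operators $X$ and $\bar X$ are linear combinations of $D_{e_1}$ and $D_{ie_1}$, so Lemma \ref{equations} gives, a.e.,
$$Xu_3=-u_2Xu_1,\qquad \bar Xu_3=-u_2\bar Xu_1,\qquad Xu_1+\bar Xu_1\ne0.$$
The conjugate of the second equation is $X\bar u_3=-\bar u_2X\bar u_1$. Thus Lemma \ref{mobius} applies both to $(u_1,u_2,u_3)$ and to $(\bar u_1,\bar u_2,\bar u_3)$. By the third relation and Fubini's theorem, for a.e.\ $x_2$-line $\ell$ the functions $Xu_1$ and $X\bar u_1$ do not both vanish a.e.\ on $\ell$. Hence, on a.e.\ $x_2$-line, $u_2$ or $\bar u_2$ is $\C$-affine. In either case $u_2$ is real affine there. By Lemma \ref{slope}, $F$ is Lipschitz and $F(g*te_2)=F(g)*\lambda(t)e_2$.

By \eqref{contact} it follows that $dF(g)(te_2)=\lambda(t)e_2$ for a.e.\ $g$. The map $\lambda$ is nonzero and does not depend on $g$. So by Lemma \ref{autoC}, either $dF(g)|_{V_1}$ is complex linear for a.e.\ $g$, or it is antilinear for a.e.\ $g$. Replacing $F$ by $\tau\circ F$ if necessary, we may assume the former. Then $\lambda(t)=a_2t$ with $a_2\neq0$, and \eqref{contact} gives $D_{ie_1}u_k=iD_{e_1}u_k$. This means that $\bar Xu_k=0$ for all $k$, a.e.\ and hence as distributions.

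By Lemma \ref{affine}(2), $u_1=f(x_1)$ and $u_2=a_2x_2+h(x_1)$ for some Lipschitz functions $f,h:\C\to\C$. The equations $\bar Xu_1=\bar Xu_2=0$ say that $\bar\p f=\bar\p h=0$, so $f$ and $h$ are entire by Weyl's lemma. Their derivatives are bounded, hence constant by Liouville's theorem. Therefore
$$u_1=u_1(0)+a_1x_1,\qquad u_2=u_2(0)+bx_1+a_2x_2$$
for some $a_1,b\in\C$, and $a_1\ne0$ because $F$ is onto. By Lemma \ref{unique}, $F=L_{F(0)}\circ A_{a_1,a_2,b}$. \qed

\end{document}
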